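\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\T{\mathbb{T}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand\eps{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Stability for the Schr\"odinger-Langevin equation]{A short proof of the
asymptotic stability of plane waves for the Schr\"odinger-Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chauleur and Faou on the asymptotic
stability, in Sobolev norms and with explicit rate, of the stationary plane
waves of the Schr\"odinger-Langevin equation on the torus. The quotient of the
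solution by its mean solves a closed equation, to which one contraction argument
applies. The original statement also gives a decay rate for each Fourier mode.
We prove this part up to an explicit value of the damping coefficient, show that
it is false beyond that value, and establish a corrected estimate.
\end{abstract}

\maketitle

\section{Introduction}

On the torus $\T^d=\R^d/(2\pi\Z)^d$, $d\geq1$, we study the
Schr\"odinger-Langevin equation
\begin{equation}\label{SL}
i\partial_t\psi+\Delta\psi=\lambda\psi\log(|\psi|^2)
+\frac{\mu}{2i}\psi\log\Big(\frac{\psi}{\psi^*}\Big),
\qquad \psi(0)=\psi^0,
\end{equation}
where $\lambda\in\R$, $\mu>0$ and $\psi^*$ is the complex conjugate of $\psi$.
It combines the logarithmic nonlinearity of \cite{BM} with the friction term of
Kostin \cite{Kostin}. For the long time dynamics on $\R^d$ we refer to \cite{CG}
when $\mu=0$ and to \cite{Chauleur} when $\mu>0$. In the periodic setting,
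related models with other pressure laws are studied by hydrodynamic methods in
\cite{AMZ,Zheng}.

For each $\rho>0$, equation \eqref{SL} has the stationary plane wave
\begin{equation}\label{nu}
\nu=\rho e^{i\theta_\infty},\qquad \theta_\infty=-\frac{2\lambda}{\mu}\log\rho .
\end{equation}
The main theorem of Chauleur and Faou \cite[Theorem 1]{CF} asserts that, for
$\lambda>-\frac12$ and $s>\frac d2$, a solution with $L^2$ norm $\rho$ which is
initially almost constant in $H^s$ converges to $\nu$ at an explicit exponential
rate. Their proof, the only one we know of, first rescales the mass and
eliminates the zero mode in polar coordinates, as in \cite{FGL}. The equation is
then embedded in a doubled complex system, whose Fourier blocks are put in
diagonal or Jordan form in three separate cases. A time-dependent conjugation,
an energy estimate and a comparison with a nonlinear differential equation give
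the decay.

We replace these steps by two observations. First, the ratio
$u=\psi/\langle\psi\rangle-1$, where $\langle\psi\rangle$ is the mean of $\psi$,
solves an equation in which neither the mass nor the phase appears. Second, the
linear part $L$ of this equation is such that $(L+\frac\mu2)^2$ is a scalar
Fourier multiplier, so that one formula gives $e^{tL}$ in all damping regimes.
Global existence and the decay rate then come from the same fixed point.

The notion of solution and the spectrum of $L$ are those of \cite{CF}, where $u$
already appears in the definition of the logarithm, though not as the unknown.
The equation for $u$ is closed because of the scaling invariance used in
\cite{CG,CF}. A perturbation divided by the $L^2$ norm is used for another
damped equation in \cite{Shakarov}. The fixed point is the classical argument of
Lyapunov and Perron for linearized stability, see for instance
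\cite[Chapter 5]{Henry}. No result from these works is needed in our proofs.

The theorem of \cite{CF} further claims that every Fourier mode decays at the
rate of its own linear block. This cannot hold for all parameters, because the
slowest modes feed the others through the nonlinearity. We prove the claim for
$\mu\leq4\sqrt{(1+2\lambda)/3}$, and we disprove and correct it for all larger
$\mu$. The correction uses an induction in the spirit of the asymptotic
expansions of Foias and Saut \cite{FS}. The long time result for $\mu=0$,
\cite[Theorem 2]{CF}, is a separate matter and is not considered here.

Section 2 fixes the setting and contains the statements. Section 3 is the proof
of asymptotic stability, Theorem \ref{thm1}. Section 4, which is not used in
that proof, deals with individual modes under strong damping and proves
Theorem~\ref{thm2}.

\section{Functional setting and main results}

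We write $f=\sum_{j\in\Z^d}f_je^{ij\cdot x}$, $\langle f\rangle=f_0$, and
\[
\|f\|_{L^2}^2=\sum_j|f_j|^2,\qquad \|f\|^2=\sum_j(1+|j|^2)^s|f_j|^2 .
\]
The exponent $s>\frac d2$ is fixed, so that $\|fg\|\leq C_s\|f\|\|g\|$. The
functions of $H^s$ with zero mean form a space $H^s_0$, which we regard as a real
Banach space.

Solutions take their values in the set
\[
\Uc_s=\big\{e^z(1+u)\ :\ z\in\C,\ u\in H_0^s,\ \|u\|<1/C_s\big\}.
\]
For a continuous curve $\psi=e^z(1+u)$ in $\Uc_s$ we have
$e^z=\langle\psi\rangle$ and $u=\psi/\langle\psi\rangle-1$. Once an argument
$\theta^0=\im z(0)$ of $\langle\psi^0\rangle$ is chosen, $z$ is determined by
continuity. We set $\log\psi=z+\log(1+u)$, the last term being given by its power
series. Equation \eqref{SL} then means
\begin{equation}\label{SL2}
i\partial_t\psi+\Delta\psi=\psi\,\ell(\log\psi),\qquad
\ell(\zeta)=2\lambda\re\zeta+\mu\im\zeta,
\end{equation}
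in $H^{s-2}$, or equivalently in Duhamel form. The function $e^{-it\Delta}\psi$
is of class $C^1$ in $L^2$, and since $\ell$ is real valued,
$\frac{\dd}{\dd t}\|\psi\|_{L^2}^2=2\im\langle|\psi|^2\ell(\log\psi)\rangle=0$.

For $j\neq0$ we define
\begin{equation}\label{rates}
\delta_j=\Big(\frac{\mu^2}{4}-|j|^2(|j|^2+2\lambda)\Big)^{1/2}\in\R_+\cup i\R_+,
\qquad \alpha_j=\frac\mu2-\re\delta_j ,
\end{equation}
and we put $\beta_j=1$ if $\delta_j=0$, and $\beta_j=0$ otherwise. The common
values of $\alpha_j$ and $\beta_j$ for $|j|=1$ are denoted by $\alpha$ and
$\beta$. Thus $\alpha=\frac\mu2$ if $\mu\leq2\sqrt{1+2\lambda}$, and
$\alpha=\frac\mu2-(\frac{\mu^2}4-1-2\lambda)^{1/2}$ otherwise, while $\beta=1$
exactly when $\mu=2\sqrt{1+2\lambda}$.

\begin{theorem}\label{thm1}
Let $s>\frac d2$, $\lambda>-\frac12$ and $\mu>0$. There are $\eps_0,C>0$,
depending only on $s,d,\lambda,\mu$, with the following property. Let $\rho>0$
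and let $\psi^0\in H^s$ satisfy
\[
\|\psi^0\|_{L^2}=\rho,\qquad
\eps:=\rho^{-1}\|\psi^0-\langle\psi^0\rangle\|\leq\eps_0 .
\]
Then $\psi^0\in\Uc_s$, and for each choice of $\theta^0$ equation \eqref{SL} has
a unique solution $\psi\in C([0,\infty),\Uc_s)$. For all $t\geq0$, with $\nu$ as
in \eqref{nu},
\begin{equation}\label{main}
\|\psi(t)-\nu\|\leq C\rho\Big(\eps\,e^{-\alpha t}(1+\beta t)
+|\theta^0-\theta_\infty|\,e^{-\mu t}\Big).
\end{equation}
Moreover, for every $j\neq0$ such that $\alpha_j<2\alpha$,
\begin{equation}\label{modes}
|\psi_j(t)|\leq\frac{C\rho\eps}{|j|^s}\,e^{-\alpha_jt}(1+\beta_jt).
\end{equation}
\end{theorem}

We compare this statement with \cite[Theorem 1]{CF}.
\begin{itemize}
\item As $\alpha<\mu$, taking $\theta^0\in(-\pi,\pi]$ in \eqref{main} gives the
bound $C'e^{-\alpha t}(1+\beta t)$ of \cite{CF}, with no smallness assumption on
the phase. Solutions independent of $x$ show that the dependence on $\theta^0$
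cannot be removed.

\item In \cite{CF} the factor $1+t$ also occurs when $\mu^2=4n^2+8\lambda n$ for
some $n\geq2$. Estimate \eqref{main} shows that it is not needed there.

\item The condition $\alpha_j<2\alpha$ always holds for $|j|=1$. It holds for all
$j$ when $\alpha>\frac\mu4$, that is, when
\[
\mu<\mu_*:=4\sqrt{(1+2\lambda)/3}.
\]
In \cite{CF}, the decay in \eqref{modes} is stated for all $j$ and all $\mu$.
\end{itemize}

The second theorem covers the remaining range $\mu\geq\mu_*$. We use the notation
$|j|_1=|j_1|+\dots+|j_d|$.

\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, assume that $\mu>2\sqrt{1+2\lambda}$.
\begin{itemize}
\item[(a)] After increasing $C$, we have for all $j\neq0$ and $t\geq0$
\begin{equation}\label{modes2}
|\psi_j(t)|\leq\frac{C\rho\eps}{|j|^s}\,e^{-\gamma_jt},\qquad
\gamma_j=\min\Big(|j|_1\alpha,\frac\mu2\Big).
\end{equation}
\item[(b)] Let $\mu>\mu_*$ and $\rho>0$. There are smooth initial data, with
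$\eps$ arbitrarily small, such that for every $j$ with $|j|_1=2$,
\[
\limsup_{t\to\infty}e^{2\alpha t}|\psi_j(t)|>0,
\qquad\text{although}\qquad\alpha_j>2\alpha .
\]
\end{itemize}
\end{theorem}

Estimate \eqref{modes2} implies \eqref{modes} whenever $|j|_1\alpha\geq\frac\mu2$.
If $\mu=\mu_*$, this covers all $j$ with $|j|>1$. Hence \emph{the statement of
\cite{CF} holds in its entirety for $\mu\leq\mu_*$, and its last assertion fails
for every $\mu>\mu_*$.} For example, for $d=1$, $\lambda=\frac12$ and $\mu=8$, one
of the cases simulated in \cite{CF}, we have $\alpha_2=4$, whereas the mode $j=2$
may decay only at the rate $2\alpha=8-2\sqrt{14}\approx0.52$. We make no claim
about the optimality of \eqref{modes2} for $|j|_1\geq3$.

\section{Asymptotic stability}

In what follows, $C$, $c$ and the constants in $O(\cdot)$ depend only on
$s,d,\lambda,\mu$.

\subsection{Division by the mean}

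Let $R(u)=(1+u)\,\ell(\log(1+u))-\ell(u)$. Substituting $\psi=e^z(1+u)$ in
\eqref{SL2} gives
\[
(1+u)\big(i\dot z-\ell(z)\big)+i\partial_tu+\Delta u=\ell(u)+R(u).
\]
Since $u$ and $\ell(u)$ have zero mean, averaging this equation gives
\begin{equation}\label{eqz}
i\dot z=\ell(z)+\langle R(u)\rangle ,
\end{equation}
and inserting \eqref{eqz} back removes $z$ altogether:
\begin{equation}\label{equ}
\partial_tu=Lu+N(u),\qquad
\begin{aligned}
Lu&=i\Delta u-i\ell(u),\\
N(u)&=-i\big(R(u)-(1+u)\langle R(u)\rangle\big).
\end{aligned}
\end{equation}
Conversely, \eqref{eqz} and \eqref{equ} imply \eqref{SL2}. The map $N$ takes its
values in $H_0^s$. Both $R$ and $N$ are power series starting with quadratic
terms, which converge for $\|u\|<1/C_s$. They are therefore Lipschitz on each
smaller ball, and for $\|u\|,\|v\|\leq1/(2C_s)$,
\begin{equation}\label{quad}
\|R(u)\|\leq C\|u\|^2,\qquad
\|N(u)-N(v)\|\leq C(\|u\|+\|v\|)\|u-v\| .
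\end{equation}

\subsection{The linear flow}

Set $h_j(t)=e^{-\alpha_jt}(1+\beta_jt)$ and $h(t)=e^{-\alpha t}(1+\beta t)$. For
$u=p+iq$ with $p,q$ real, the equation $\partial_tu=Lu$ reads
$\partial_tp=-\Delta q$, $\partial_tq=\Delta p-2\lambda p-\mu q$. Hence $L$ acts
on the pair $(p_j,q_j)$ by the matrix
\[
M_j=B_j-\frac\mu2I,\qquad
B_j=\begin{pmatrix}\mu/2&|j|^2\\-|j|^2-2\lambda&-\mu/2\end{pmatrix}.
\]

\begin{lemma}\label{lem1}
For $j\neq0$ and $t\geq0$ we have $\|e^{tM_j}\|\leq Ch_j(t)\leq Ch(t)$. In
particular $S(t)=e^{tL}$ is a strongly continuous semigroup on $H^s_0$, and
$\|S(t)\|\leq Ch(t)$.
\end{lemma}

\begin{proof}
Since $B_j^2=\delta_j^2I$,
\begin{equation}\label{exp}
e^{tM_j}=e^{-\mu t/2}\Big(\cosh(\delta_jt)\,I
+\frac{\sinh(\delta_jt)}{\delta_j}\,B_j\Big),
\end{equation}
where the quotient equals $t$ if $\delta_j=0$. Both hyperbolic functions are
bounded in modulus by $e^{t\re\delta_j}$, and $\|B_j\|/|\delta_j|\to1$ as
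$|j|\to\infty$. This gives the first inequality. As $\lambda>-\frac12$, the
sequence $n(n+2\lambda)$, $n\geq1$, is positive and strictly increasing. So
$\alpha_j\geq\alpha>0$, and if $\beta_j=1$ with $|j|>1$, then
$\alpha<\frac\mu2=\alpha_j$. This gives the second inequality. The bound on
$S(t)$ follows from $\|u\|^2=\|p\|^2+\|q\|^2$, and strong continuity from
dominated convergence.
\end{proof}

Note that the $\alpha_j$ take finitely many values, and that
$h_j(t-\tau)\leq e^{\alpha_j\tau}h_j(t)$ for $0\leq\tau\leq t$. Therefore, if
$\alpha_j<2\alpha$,
\begin{equation}\label{conv}
\int_0^th_j(t-\tau)h(\tau)^2\dd\tau
\leq h_j(t)\int_0^\infty e^{(\alpha_j-2\alpha)\tau}(1+\tau)^2\dd\tau
\leq Ch_j(t).
\end{equation}
This applies in particular to $h_j=h$.

\subsection{Proof of Theorem \ref{thm1}}

For $\eps\leq\frac12$ we have $|\langle\psi^0\rangle|^2\geq\rho^2(1-\eps^2)\geq
\rho^2/4$, so that $u^0=\psi^0/\langle\psi^0\rangle-1$ satisfies
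$\|u^0\|\leq2\eps$. In particular $\psi^0\in\Uc_s$ if $\eps_0$ is small. We solve
\eqref{equ} in the form
\begin{equation}\label{duhamel}
u(t)=\Phi(u)(t):=S(t)u^0+\int_0^tS(t-\tau)N(u(\tau))\dd\tau ,
\end{equation}
in the Banach space $X$ of those $u\in C([0,\infty),H^s_0)$ for which
$\|u\|_X=\sup_t\|u(t)\|/h(t)$ is finite. By Lemma \ref{lem1}, \eqref{quad} and
\eqref{conv}, there is a constant $A$ such that, for $u,v$ small in $X$,
\[
\|\Phi(0)\|_X\leq A\eps,\qquad
\|\Phi(u)-\Phi(v)\|_X\leq A(\|u\|_X+\|v\|_X)\|u-v\|_X .
\]
If $\eps_0$ is small, $\Phi$ is thus a $\frac12$-contraction of the closed ball of
radius $2A\eps$. Its fixed point is a global solution of \eqref{equ} with
\begin{equation}\label{decay}
\|u(t)\|\leq C\eps h(t),\qquad \|u(t)-S(t)u^0\|\leq C\eps^2h(t).
\end{equation}
By Gronwall's lemma it is the only solution with $\|u(t)\|<1/C_s$. The
real-linear differential equation \eqref{eqz} now determines $z$ for all times,
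so \eqref{SL} has a unique global solution $\psi=e^z(1+u)$.

The conservation of mass gives
\begin{equation}\label{mass}
\re z=\log\rho-\tfrac12\log(1+\|u\|_{L^2}^2).
\end{equation}
With $\theta=\im z$, the real part of \eqref{eqz} then becomes
\[
\dot\theta+\mu(\theta-\theta_\infty)
=\lambda\log(1+\|u\|_{L^2}^2)-\re\langle R(u)\rangle=O(\eps^2h^2).
\]
As $e^{-\mu t}\leq h(t)$, \eqref{conv} yields
$|\theta(t)-\theta_\infty|\leq|\theta^0-\theta_\infty|e^{-\mu t}+C\eps^2h(t)$. The
exponential is $\rho$-Lipschitz on the half-plane $\re z\leq\log\rho$, hence
\[
\|\psi-\nu\|\leq|e^z|\,\|u\|+|e^z-\nu|
\leq\rho\big(\|u\|+\tfrac12\|u\|^2+|\theta-\theta_\infty|\big).
\]
This proves \eqref{main}. Finally, for $j\neq0$ we have
$|\psi_j|=|e^zu_j|\leq\rho|u_j|$, and the $j$-th component of \eqref{duhamel}
gives
\[
|j|^s|u_j(t)|\leq C\eps h_j(t)+C\eps^2\int_0^th_j(t-\tau)h(\tau)^2\dd\tau .
\]
Together with \eqref{conv}, this proves \eqref{modes}.\qed

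\section{Decay of the modes under strong damping}

We turn to Theorem \ref{thm2}. From now on $\mu>2\sqrt{1+2\lambda}$, so that
$\alpha<\frac\mu2$, $h(t)=e^{-\alpha t}$ and $\alpha(\mu-\alpha)=1+2\lambda$. Let
$\Pi_k$ be the projection on the modes $|j|_1\geq k$. It commutes with $L$.

\subsection{The linear flow on higher modes}

Let $|j|>1$. If $\delta_j$ is not real, then $\alpha_j=\frac\mu2$, $\beta_j=0$,
and the eigenvalues $-\frac\mu2\pm\delta_j$ of $M_j$ are not real. If $\delta_j$
is real, then $\alpha<\alpha_j\leq\frac\mu2$ and
\[
\alpha_j(\mu-\alpha)>\alpha_j(\mu-\alpha_j)=|j|^2(|j|^2+2\lambda)
\geq|j|^2\alpha(\mu-\alpha).
\]
Since $|j|^2\geq|j|_1$, we conclude that
\begin{equation}\label{gap}
\alpha_j>|j|_1\alpha\qquad\text{if $|j|>1$ and $\delta_j$ is real.}
\end{equation}

\begin{lemma}\label{lem2}
Fix $k\geq2$ and let $\kappa=k\alpha$. Then $L+\kappa$ has a bounded inverse on
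$\Pi_kH^s_0$. If $\kappa<\frac\mu2$, then $\|S(t)\Pi_k\|\leq Ce^{-\kappa't}$ for
some $\kappa'>\kappa$. If $\kappa\geq\frac\mu2$, then
$\|S(t)\Pi_k\|\leq Ce^{-\mu t/2}$.
\end{lemma}

\begin{proof}
Let $|j|_1\geq k$. By \eqref{gap}, a real eigenvalue of $M_j$ is at most
$-\alpha_j<-\kappa$, so $M_j+\kappa I$ is invertible. The inverses are uniformly
bounded, since the entries are $O(|j|^2)$ and the determinant is equivalent to
$|j|^4$ for large $j$. If $\kappa<\frac\mu2$, each of the finitely many values of
$\alpha_j$ exceeds $\kappa$. If $\kappa\geq\frac\mu2$, then \eqref{gap} prevents
$\delta_j$ from being real, so $h_j(t)=e^{-\mu t/2}$. In both cases Lemma
\ref{lem1} concludes.
\end{proof}

\subsection{The corrected rates}

We say that a function $f(t)$ with values in $H^s$ has \emph{order} $k$ if
\[
f(t)=e^{-k\alpha t}\big(F+O(\eps e^{-\sigma t})\big),\qquad \|F\|\leq C\eps,
\]
for some $F\in H^s$ and some $\sigma>0$ depending only on $s,d,\lambda,\mu$. Orders
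add under bounded real multilinear maps, and a function which is
$O(\eps e^{-(k+1)\alpha t})$ has order $k$, with $F=0$. Let $K\geq2$ be the least
integer with $K\alpha\geq\frac\mu2$. We show by induction on $k$ that
\begin{equation}\label{claim}
\Pi_ku\ \text{ has order $k$ for }1\leq k<K,\qquad
\|\Pi_Ku(t)\|\leq C\eps e^{-\mu t/2}.
\end{equation}
Since $|\psi_j|\leq\rho|j|^{-s}\|\Pi_ku\|$ for $|j|_1\geq k$, this implies part (a).

Let $k=1$. By \eqref{exp}, $e^{\alpha t}S(t)$ converges exponentially fast in
operator norm to a limit $P$, which acts by $\frac12(I+B_j/\delta_j)$ for $|j|=1$
and by $0$ on the other modes. As
$\|e^{\alpha\tau}N(u(\tau))\|\leq C\eps^2e^{-\alpha\tau}$, formula \eqref{duhamel}
shows that $u=\Pi_1u$ has order $1$, with
$F=P\big(u^0+\int_0^\infty e^{\alpha\tau}N(u(\tau))\dd\tau\big)$.

Let now $2\leq k\leq K$, and assume that $\Pi_mu$ has order $m$ for $m<k$. Write
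$u=v_1+\dots+v_{k-1}$, where $v_m=(\Pi_m-\Pi_{m+1})u$ for $m\leq k-2$ and
$v_{k-1}=\Pi_{k-1}u$. Each $v_m$ has order $m$. Expand
\[
N(u)=\sum_{r=2}^kN_r(u,\dots,u)+O(\eps e^{-(k+1)\alpha t}),
\]
where $N_r$ is a bounded real $r$-linear map built from products, conjugations and
averages. The term $N_r(v_{m_1},\dots,v_{m_r})$ has order $m=m_1+\dots+m_r$. If
$m<k$, then every $m_i$ is at most $k-2$, because $r\geq2$. In that case the term
contains only modes $|j|_1\leq m$, and $\Pi_k$ annihilates it. It follows that
$\Pi_kN(u)$ has order $k$: with $\kappa=k\alpha$,
\[
\Pi_kN(u)=e^{-\kappa t}F+O(\eps e^{-(\kappa+\sigma)t}),\qquad F\in\Pi_kH^s_0 .
\]
By Lemma \ref{lem2} we may set $y=\Pi_ku+e^{-\kappa t}(L+\kappa)^{-1}F$. Then
\[
\partial_ty=Ly+O(\eps e^{-(\kappa+\sigma)t}),\qquad y(0)=O(\eps).
\]
We apply Duhamel's formula and Lemma \ref{lem2}. If $k<K$, we get
$y=O(\eps e^{-(\kappa+\sigma')t})$ for some $\sigma'>0$, so that $\Pi_ku$ has order
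$k$. If $k=K$, then $\kappa+\sigma>\frac\mu2$ and we get
$y=O(\eps e^{-\mu t/2})$. This proves \eqref{claim}.

\subsection{Failure of the linear rates}

Let $\mu>\mu_*$, so that $2\alpha<\frac\mu2$, and let $|j|_1=2$. Either
$\alpha_j=\frac\mu2$ or \eqref{gap} applies, and in both cases $\alpha_j>2\alpha$.
For small $\eta>0$ we choose
\[
\varphi=\cos x_1+\dots+\cos x_d,\qquad u^0=\eta(1-i\alpha)\varphi,\qquad
\psi^0=\rho\,\frac{1+u^0}{\|1+u^0\|_{L^2}} ,
\]
so that $\eps$ is comparable to $\eta$. From $\Delta\varphi=-\varphi$ and
$\mu\alpha-2\lambda=1+\alpha^2$ we get $Lu^0=-\alpha u^0$. Hence \eqref{decay} gives
\[
u(t)=\eta e^{-\alpha t}\big((1-i\alpha)\varphi+O(\eta)\big),
\]
uniformly in $t\geq0$. The quadratic part of $R(u)$ is
\[
u\,\ell(u)-\tfrac12\ell(u^2)=\lambda|u|^2+i(\im u)\,\ell(u),
\]
and its value at $(1-i\alpha)\varphi$ is $(1+\alpha^2)(\lambda+i\alpha)\varphi^2$.
Therefore
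\[
N(u(t))_j=\eta^2e^{-2\alpha t}
\big((1+\alpha^2)(\alpha-i\lambda)(\varphi^2)_j+O(\eta)\big),
\]
where $(\varphi^2)_j$ equals $\frac14$ or $\frac12$. By uniqueness $u$ is even in
$x$, so $p_j$ and $q_j$ are real, and \eqref{equ} gives
$\dot u_j=-i|j|^2u_j-i\ell(u_j)+N(u)_j$. Integrating over $[t,t+1]$, we obtain for
$\eta$ small and all $t\geq0$
\[
c\,\eta^2e^{-2\alpha t}\leq\Big|\int_t^{t+1}N(u(\tau))_j\,\dd\tau\Big|
\leq C\max_{t\leq\tau\leq t+1}|u_j(\tau)| ,
\]
with $c>0$. Finally $|\psi_j|\geq\frac\rho2|u_j|$ by \eqref{mass}. This proves
part (b) and completes the proof of Theorem \ref{thm2}.\qed

\begin{thebibliography}{99}

\bibitem{AMZ} P. Antonelli, P. Marcati and H. Zheng,
The time-relaxation limit for weak solutions to the quantum hydrodynamics system,
arXiv:2412.16800, 2024.

\bibitem{BM} I. Bia{\l}ynicki-Birula and J. Mycielski,
Nonlinear wave mechanics, \emph{Ann. Physics} 100 (1976), 62--93.

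\bibitem{CG} R. Carles and I. Gallagher,
Universal dynamics for the defocusing logarithmic Schr\"odinger equation,
\emph{Duke Math. J.} 167 (2018), 1761--1801.

\bibitem{Chauleur} Q. Chauleur,
Dynamics of the Schr\"odinger-Langevin equation, arXiv:2004.06962, 2020.

\bibitem{CF} Q. Chauleur and E. Faou,
Around plane waves solutions of the Schr\"odinger-Langevin equation,
arXiv:2111.01487, 2021. Our references are to the arXiv text.

\bibitem{FGL} E. Faou, L. Gauckler and C. Lubich,
Sobolev stability of plane wave solutions to the cubic nonlinear Schr\"odinger
equation on a torus,
\emph{Comm. Partial Differential Equations} 38 (2013), 1123--1140.

\bibitem{FS} C. Foias and J.-C. Saut,
Linearization and normal form of the Navier-Stokes equations with potential forces,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987), 1--47.

\bibitem{Henry} D. Henry,
\emph{Geometric Theory of Semilinear Parabolic Equations},
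Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{Kostin} M. D. Kostin,
On the Schr\"odinger-Langevin equation,
\emph{J. Chem. Phys.} 57 (1972), 3589--3591.

\bibitem{Shakarov} B. Shakarov,
Asymptotic stability and sharp decay near homogeneous solutions of a nonlinearly
damped Schr\"odinger equation on the torus, arXiv:2610.16526, 2026.

\bibitem{Zheng} H. Zheng,
Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the
two-dimensional torus, arXiv:2602.21804, 2026.

\end{thebibliography}

\end{document}
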